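\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\LL}{\mathbb L}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{The golden ratio rule and the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a transient diffusion in $(0,\infty)$ with running minimum $I$, and let $\theta$ be the time of its ultimate minimum. Glover, Hulley and Peskir proved that $\EE(|\theta-\tau|-\theta)$ is minimized by stopping as soon as $X_t\ge f_*(I_t)$, where $f_*$ is the minimal solution above a given curve of a singular nonlinear differential equation. We give a short proof of this theorem under the same hypotheses. A change of unknown turns the equation into a fixed-point problem for a contraction with constant $1/2$. The contraction estimate gives both existence and minimality, and optimality follows from the classical It\^o formula. In particular the minimal solution always exists, which the original theorem left undecided. For the three-dimensional Bessel process we recover the golden ratio rule.
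\end{abstract}

\noindent\textit{AMS subject classifications.} 60G40, 60J60, 34A34.

\noindent\textit{Key words.} Optimal prediction, transient diffusion, the maximality principle, contraction, Bessel process, the golden ratio.

\section{Introduction}

The distance $X$ of a three-dimensional Brownian motion from the origin tends to infinity. It therefore has a smallest value, although an observer can never be sure of having seen it. Glover, Hulley and Peskir \cite{GHP} found that the best guess of the time of this minimum, in the sense of normalized mean deviation, is the first time at which $(X-I)/I$ reaches the \textit{golden ratio}, where $I$ is the running minimum. They deduced this from a theorem on general transient diffusions \cite[Theorem 3]{GHP}. It identifies the optimal boundary with the minimal solution of a differential equation that stays above the curve $h$ on which the running cost vanishes.

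The aim of this paper is to give a simpler proof of that theorem. The original proof starts solutions on $h$, where the equation is singular, and passes to a monotone limit. A second limit gives a stochastic representation of the candidate value function, and the strong Markov property then gives its sign. Optimality is verified by a change-of-variable formula with local time on curves, and the case of an infinite boundary is treated separately. None of these steps is needed below.

The problem belongs to the line of optimal prediction problems that includes \cite{GPS}, and the method of \cite{GHP} extends the maximality principle of Peskir \cite{Pe} (see also \cite{DSS}). The Bessel case was obtained again by Baurdoux, Kyprianou and Ott \cite{BKO} through the Lamperti transformation, which requires self-similarity. Other approaches to stopping problems with a running extremum use families of one-dimensional problems \cite{AM} or excursion theory \cite{EO}. Rodosthenous and Zervos \cite{RZ} show that the extremal solution can be the wrong one in a related problem, so its optimality does need proof. We know of no proof of the general theorem other than the one in \cite{GHP}.

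Our argument draws on three earlier ideas. Taking the value on the diagonal as the unknown, in place of the boundary, goes back to Meilijson \cite{Me} for Brownian motion with constant cost, and Ob{\l}\'oj \cite{Ob} related this to the maximality principle. Verification by a pathwise inequality with a local martingale is in the spirit of \cite{AY} and \cite{CHO}. Finding the bounded solution of a differential equation as a fixed point is the classical method of Lyapunov and Perron. What we add is the identity \eqref{key}, which for the present cost makes the fixed-point map positive and a contraction, whatever the diffusion. The reduction in Lemma \ref{red} and all formulas for the solution are due to \cite{GHP}. We prove them here without using any result of that paper.

\section{Optimal prediction problem}

1. The setting is that of \cite{GHP}. Let $X=(X_t)_{t\ge0}$ be a diffusion with values in $(0,\infty)$ that solves
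\begin{equation}
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB_t
\end{equation}
for all $t\ge0$ and starts at $x$ under $\PP_x$. Here $B$ is a standard Brownian motion, and $\mu$ and $\sigma>0$ are continuous. The scale function $L$ is $C^2$, with $L'>0$ and $\frac12\sigma^2L''+\mu L'=0$. The speed measure $m$ has the continuous density $m'=2/(\sigma^2L')$, and the generator acts on $C^2$ functions by
\begin{equation}\label{gen}
\LL_XF=\frac1{m'}\Bigl(\frac{F'}{L'}\Bigr)'.
\end{equation}
We assume that
\begin{equation}\label{hyp}
L(0+)=-\infty,\qquad L(\infty-)=0,\qquad \int_0^1|L(y)|\,m(dy)<\infty .
\end{equation}
Thus $L<0$, the measure $m$ is finite near $0$, and $X_t\to\infty$ almost surely. These conditions are equivalent to (2.4) and (2.5) of \cite{GHP}. Write $\tau_b=\inf\{t\ge0\mid X_t=b\}$.

\begin{lemma}\label{mean}
We have $\EE_x\tau_b<\infty$ for $x\le b$, and $m((0,\infty))=\infty$.
\end{lemma}

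\begin{proof}
The function $e(x)=\int_x^bm((0,y])L'(y)\,dy$ is nonnegative on $(0,b]$, and $\LL_Xe=-1$. So $e(X_{t\wedge\tau_b})+t\wedge\tau_b$ is a nonnegative local martingale, and Fatou's lemma gives
\[
\EE_x\tau_b\le e(x)\le|L(x)|\,m((0,b]).
\]
The paths of $X$ are bounded on bounded time intervals, so $\tau_b\uparrow\infty$ as $b\uparrow\infty$. This gives the second claim.
\end{proof}

2. Let $I_t=\inf_{s\le t}X_s$, and let $\theta$ be the first time at which $X$ equals $I_\infty$. The prediction problem is
\begin{equation}\label{pred}
V(x)=\inf_\tau\EE_x(|\theta-\tau|-\theta).
\end{equation}
Here and below $\tau$ ranges over the stopping times of $X$ with finite mean. Set
\begin{equation}
c(i,x)=1-2\,\frac{L(x)}{L(i)},\qquad h(i)=L^{-1}\bigl(\tfrac12L(i)\bigr).
\end{equation}
As $x$ runs through $[i,\infty)$, the cost $c(i,x)$ increases from $-1$ to $1$ and changes sign at $h(i)$.

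\begin{lemma}\label{red}
We have $\EE_x(|\theta-\tau|-\theta)=\EE_x\int_0^\tau c(I_t,X_t)\,dt$ for every $\tau$.
\end{lemma}

\begin{proof}
For $a\le x$, the bounded martingale $L(X_{t\wedge\tau_a})$ tends to $0$ on $\{\tau_a=\infty\}$, so $\PP_x(\tau_a<\infty)=L(x)/L(a)$. Letting $a\uparrow i\le x$ gives $\PP_x(I_\infty<i)=L(x)/L(i)$. Now $\theta>t$ exactly when $X$ falls below $I_t$ after time $t$. By the Markov property, $\PP_x(\theta>t\mid\mathcal F^X_t)=L(X_t)/L(I_t)$. It remains to apply Fubini's theorem to
\[
|\theta-\tau|-\theta=\tau-2(\tau\wedge\theta)=\int_0^\infty 1_{\{t<\tau\}}\bigl(1-2\cdot1_{\{\theta>t\}}\bigr)\,dt. \qedhere
\]
\end{proof}

\section{Optimal stopping problem}

For $0<i\le x$, let $X$ start at $x$ under $\PP_{i,x}$, with $I_t=i\wedge\inf_{s\le t}X_s$. By Lemma \ref{red}, problem \eqref{pred} is the case $i=x$ of
\begin{equation}\label{stop}
V(i,x)=\inf_\tau\EE_{i,x}\int_0^\tau c(I_t,X_t)\,dt .
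\end{equation}
The boundary equation of \cite{GHP} is
\begin{equation}\label{ode}
f'(i)=-\frac{\sigma^2(f(i))\,L'(f(i))}{c(i,f(i))\,[L(f(i))-L(i)]}\int_i^{f(i)}\frac{c_i'(i,y)\,[L(y)-L(i)]}{\sigma^2(y)\,L'(y)}\,dy ,
\end{equation}
where $c_i'(i,y)=2L(y)L'(i)/L^2(i)<0$. Call a solution \textit{admissible} if $f(i)>h(i)$ for all $i>0$. The right-hand side of \eqref{ode} is then positive and continuous, so admissible solutions are increasing and $C^1$.

\begin{theorem}\label{main}
Equation \eqref{ode} has a minimal admissible solution $f_*:(0,\infty)\to(0,\infty)$. The stopping time
\begin{equation}
\tau_*=\inf\{t\ge0\mid X_t\ge f_*(I_t)\}
\end{equation}
has finite mean and is optimal in \eqref{stop}, and hence in \eqref{pred}. The value function is
\begin{equation}\label{val}
V(i,x)=-\int_x^{f_*(i)}\frac{c(i,y)\,[L(y)-L(x)]}{(\sigma^2/2)(y)\,L'(y)}\,dy
\end{equation}
for $i\le x\le f_*(i)$, and $V(i,x)=0$ for $x\ge f_*(i)$.
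\end{theorem}

The statement in \cite{GHP} adds that there is no optimal stopping time if the minimal solution fails to exist. The first assertion above shows that this case never occurs.

\begin{proof}
1. \textit{Change of unknown.} Define the $C^1$ functions
\[
A(i,b)=\int_i^bc(i,y)[L(y)-L(i)]\,m(dy),\qquad Q(i,b)=|L(i)|\int_i^bc^2(i,y)\,m(dy).
\]
Since $L(y)-L(i)=\frac12|L(i)|(1+c(i,y))$, we have
\begin{equation}\label{alg}
2A(i,b)-Q(i,b)=|L(i)|\int_i^bc(i,y)\,m(dy).
\end{equation}
For a differentiable function $f>h$, put $w(i)=A(i,f(i))$. Then
\begin{align*}
w'(i)={}&c(i,f(i))[L(f(i))-L(i)]\,m'(f(i))f'(i)+\int_i^{f(i)}c_i'(i,y)[L(y)-L(i)]\,m(dy)\\
&-L'(i)\int_i^{f(i)}c(i,y)\,m(dy).
\end{align*}
Equation \eqref{ode} says precisely that the first two terms cancel. So it is equivalent to
\begin{equation}\label{refl}
w'(i)=-L'(i)\int_i^{f(i)}c(i,y)\,m(dy).
\end{equation}
Let $p=1/L^2$. This function is increasing, with $p(0+)=0$ and $p'/p=2L'/|L|$. By \eqref{alg}, equation \eqref{refl} is the same as
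\begin{equation}\label{key}
(pw)'(i)=\tfrac12\,p'(i)\,Q(i,f(i)).
\end{equation}

Next we express the right-hand side through $w$. For $b>h(i)$ we have $A_b'=\frac12|L(i)|\,c(1+c)\,m'(b)>0$, where $c=c(i,b)\in(0,1)$. Also $A(i,h(i))<0$, and $A(i,\infty)=\infty$ by Lemma \ref{mean}. Hence for each $v>A(i,h(i))$, and in particular for each $v\ge0$, there is a unique $\beta(i,v)>h(i)$ with $A(i,\beta(i,v))=v$. The function $\beta$ is increasing in $v$, and it is $C^1$ by the implicit function theorem. Put $R(i,v)=Q(i,\beta(i,v))>0$, so that $Q(i,f(i))=R(i,w(i))$. Then
\begin{equation}\label{lip}
R_v'=\frac{Q_b'}{A_b'}=\frac{2c}{1+c}\in(0,1).
\end{equation}

Finally, let $K(i)=2\int_0^{h(i)}|L|\,dm$, which is increasing and finite by \eqref{hyp}. We have $|L(i)|\,m((i,h(i)))\le K(i)$, while $c(i,\cdot)$ is at least $-1$ on $(i,h(i))$ and positive beyond $h(i)$. Therefore
\begin{equation}\label{bd}
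A(i,h(i))\ge-K(i),\qquad R(i,0)=-|L(i)|\int_i^{\beta(i,0)}c(i,y)\,m(dy)\le K(i),
\end{equation}
where the equality comes from \eqref{alg}.

\medskip
2. \textit{Existence.} Fix $a>0$. For a bounded continuous function $w\ge0$ on $(0,a]$, set
\begin{equation}
Tw(i)=\frac1{2p(i)}\int_0^iR(j,w(j))\,dp(j).
\end{equation}
This is one half of an average of the values $R(j,w(j))$. By \eqref{lip} and \eqref{bd}, these values lie in $(0,K(a)+\sup w]$. So $Tw$ is positive, bounded and continuous. By \eqref{lip}, $T$ is a contraction with constant $1/2$ in the supremum norm, so Banach's theorem gives a unique fixed point.

Since $Tw(i)$ depends only on the values of $w$ on $(0,i]$, the fixed points for different $a$ agree. They define a function $w_*>0$ on $(0,\infty)$ that is bounded near $0$. Differentiating $pw_*=p\,Tw_*$ shows that $w_*$ is $C^1$ and that \eqref{key} holds for $f_*(i):=\beta(i,w_*(i))$. Thus $f_*$ is an admissible solution.

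\medskip
3. \textit{Minimality.} Let $f$ be any admissible solution, and let $w(i)=A(i,f(i))$. Fix $a>0$. By \eqref{bd} we have $w\ge-K(a)$ on $(0,a]$, so $D=\sup_{(0,a]}(w_*-w)^+$ is finite. Subtract the equations \eqref{key} for $w_*$ and $w$, and integrate over $[\varepsilon,i]\subset(0,a]$. By \eqref{lip},
\[
p(i)\,(w_*-w)(i)\le p(\varepsilon)D+\tfrac12\,p(i)D .
\]
Letting $\varepsilon\downarrow0$ gives $D\le D/2$. Hence $w_*\le w$, that is, $f_*\le f$. If $w$ is also bounded near $0$, the two solutions can be exchanged in this argument. So $f_*$ \textit{is the only admissible solution for which $A(i,f(i))$ is bounded near $0$}.

\medskip
4. \textit{A local martingale.} Define
\[
U(i,x)=\int_x^{f_*(i)}c(i,y)[L(y)-L(x)]\,m(dy)
\]
for all $i,x>0$, using the same oriented integral when $x>f_*(i)$. Then
\[
U_x'(i,x)=-L'(x)\int_x^{f_*(i)}c(i,y)\,m(dy).
\]
So $U$ is of class $C^{1,2}$, and $\LL_XU=c$ by \eqref{gen}. Since $U(i,i)=w_*(i)$, equation \eqref{refl} gives $U_i'(i,i)=w_*'(i)-U_x'(i,i)=0$. The process $I$ is continuous and decreases only when $X=I$. By It\^o's formula,
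\begin{equation}
N_t=U(I_t,X_t)-\int_0^tc(I_s,X_s)\,ds
\end{equation}
is therefore a continuous local martingale.

We claim that $U(i,x)\ge0$ for all $x\ge i$. For $x\ge h(i)$ this is clear from the definition, because $c(i,\cdot)\ge0$ between $x$ and $f_*(i)$. On $[i,h(i)]$ we have $\LL_XU=c\le0$, so $U$ is a concave function of $L(x)$ there. It is nonnegative at both endpoints, as $U(i,i)=w_*(i)>0$, and the claim follows. Discarding the negative part of the integrand and using \eqref{bd}, we also get
\begin{equation}\label{ub}
U(i,x)\le w_*(i)-A(i,h(i))\le w_*(i)+K(i)\qquad\text{for }i\le x\le f_*(i).
\end{equation}

\medskip
5. \textit{Optimality.} Let $\tau$ have finite mean. Since $U\ge0$ and $|c|\le1$, the stopped process $N_{t\wedge\tau}$ is bounded below by the integrable variable $-\tau$. Localization and Fatou's lemma give $\EE_{i,x}N_\tau\le U(i,x)$, and hence
\begin{equation}\label{low}
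\EE_{i,x}\int_0^\tau c(I_t,X_t)\,dt\ge\EE_{i,x}U(I_\tau,X_\tau)-U(i,x)\ge-U(i,x).
\end{equation}

Suppose that $x\le f_*(i)$. As $f_*$ is increasing, $\tau_*\le\tau_{f_*(i)}$, so $\tau_*$ has finite mean by Lemma \ref{mean}. By \eqref{ub}, $|N_{t\wedge\tau_*}|\le\sup_{(0,i]}w_*+K(i)+\tau_*$, so dominated convergence replaces Fatou's lemma. Moreover $X_{\tau_*}=f_*(I_{\tau_*})$, so $U(I_{\tau_*},X_{\tau_*})=0$. Both inequalities in \eqref{low} are thus equalities for $\tau_*$. Hence $\tau_*$ is optimal and $V=-U$, which is \eqref{val}.

Suppose that $x>f_*(i)$, and let $\rho=\tau_{f_*(i)}$. Before $\rho$ we have $I_t=i$ and $c(I_t,X_t)>0$, and $U(I_\rho,X_\rho)=0$ if $\rho<\infty$. The local martingale $N_t-N_{t\wedge\rho}$ starts at $0$ and satisfies
\[
N_t-N_{t\wedge\rho}\ge-\int_{t\wedge\rho}^tc(I_s,X_s)\,ds\ge-t .
\]
As before, Fatou's lemma gives $\EE_{i,x}\int_{\tau\wedge\rho}^\tau c(I_t,X_t)\,dt\ge0$. The integral up to $\tau\wedge\rho$ is nonnegative too. So $V(i,x)=0$, and $\tau_*=0$ is optimal.
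\end{proof}

\section{The golden ratio rule}

The uniqueness statement in Step 3 lets us recognize $f_*$ without studying the other solutions of \eqref{ode}. We use it to recover the rules of \cite[Theorem 4 and Corollary 5]{GHP}. Let $X$ be the Bessel process of dimension $d=\nu+2>2$. Then $L(x)=-x^{-\nu}$ and $m(dx)=(2/\nu)x^{\nu+1}dx$, so \eqref{hyp} holds and $h(i)=2^{1/\nu}i$.

\begin{corollary}
The optimal boundary is $f_*(i)=\lambda i$, where $\lambda$ is the unique zero in $(2^{1/\nu},\infty)$ of
\begin{equation}
F(\lambda)=\int_1^\lambda(r^\nu-2)\bigl((\nu+2)r^\nu-2\bigr)r^{1-\nu}\,dr .
\end{equation}
For $d=3$, with $\varphi=(1+\sqrt5)/2$, the optimal stopping time is
\begin{equation}
\tau_*=\inf\Bigl\{t\ge0\Bigm|\frac{X_t-I_t}{I_t}\ge\varphi\Bigr\}.
\end{equation}
\end{corollary}

\begin{proof}
The function $F$ vanishes at $1$, decreases strictly up to $2^{1/\nu}$, and then increases strictly to infinity. So the zero exists and is unique. For $f(i)=\lambda i$, the substitution $y=ir$ gives
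\begin{align*}
w(i)&=\frac{2i^2}\nu\int_1^\lambda(1-2r^{-\nu})(1-r^{-\nu})r^{\nu+1}\,dr,\\
L'(i)\int_i^{\lambda i}c(i,y)\,m(dy)&=2i\int_1^\lambda(1-2r^{-\nu})r^{\nu+1}\,dr .
\end{align*}
Thus \eqref{refl} reads $(2i/\nu)F(\lambda)=0$, and $f$ is an admissible solution. Since $w$ is bounded near $0$, Step 3 shows that $f=f_*$. For $d=3$,
\[
F(\lambda)=\int_1^\lambda(r-2)(3r-2)\,dr=(\lambda-1)(\lambda^2-3\lambda+1),
\]
so $\lambda=(3+\sqrt5)/2=1+\varphi$.
\end{proof}

\end{document}
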